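\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ul}{\underline}

\begin{document}

\title[The coBV structure on Hochschild homology]{A short proof of the coBV structure on the Hochschild homology of open Frobenius algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Abbaspour's theorem that the shifted Hochschild chain complex of a symmetric open Frobenius algebra $A$ is a homotopy coBV-algebra. We treat the base point of a Hochschild chain as a Hochschild cocycle on the dual numbers over $A$. The BV identity then becomes a special case of Gerstenhaber's homotopy for the Leibniz rule, and the theorem follows from one coboundary formula. The proof works over any commutative ring, includes all signs, and contains Tradler's theorem for closed Frobenius algebras. We also shorten the proofs of the BV structure on $HH_*(A,A)$ and of its Frobenius compatibility with the coproduct.
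\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hochschild complexes of Frobenius algebras are the usual algebraic counterpart of the string topology of Chas and Sullivan \cite{CS}. By adapting the homotopies of \cite{CS}, Tradler \cite{Tr} proved that the Hochschild cohomology of a closed Frobenius algebra is a BV-algebra. Menichi derived this from a theorem on cyclic operads \cite{Me1} and later, following Ginzburg, from the noncommutative Cartan calculus \cite{Me2}. The second derivation is brief, but it takes the calculus and Gerstenhaber's theorem as input, and it needs a duality isomorphism.

Abbaspour \cite[Theorem 3.1]{Ab} removed the non-degeneracy assumption. He showed that the shifted Hochschild chains of a symmetric open Frobenius algebra form a homotopy coBV-algebra. His proof checks by hand that the coproduct is a chain map, and then constructs three separate homotopies: one for cocommutativity, one for the deviation of Connes' operator from being a coderivation, and one for the co-Leibniz rule. These operations are also part of the action of Sullivan diagrams constructed by Wahl and Westerland \cite{WW}. See \cite{CG} for a related result on counital coalgebras.

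In this paper we prove Abbaspour's theorem (Section 3) from a single formula, the coboundary of a brace $f\{u_1,\dots,u_k\}$ with $k\le2$. The main observation is that the base point of a Hochschild chain is itself a cocycle, namely $\rho=\partial/\partial\epsilon$ on $A\oplus\epsilon A$, and that Connes' operator is the trace of $f\{\rho\}$. The homotopy $f\{u,v\}$ for the Leibniz rule, taken at $u=\rho$, is then the homotopy for the BV identity, so this identity needs no cancellation argument of its own. We also allow an arbitrary commutative DG ring of coefficients. This lets us compute with cocycles of degree zero only, and the statement on chains follows by evaluating on universal cocycles.

Several ingredients are old, and we reprove them in the form needed. The brace identities are Gerstenhaber's \cite{Ge}; see also \cite{GV}. Words with a marked letter, and the trace on cochains given by the norm map, come from Quillen \cite{Qu}. Products on $A^\vee$ were used in this context in \cite{AL}, and the reduction to degree zero is the even rules principle of \cite{DM}. Once expanded, the trace of $f\{\rho,g\}$ is essentially Tradler's homotopy, a relative of Rinehart's \cite{Ri}. The closest formalisms are the spined braces of Ward \cite{Wa} and the cyclic braces of Yuan \cite{Yu}, which incorporate the base point into new operations with relations of their own. What seems to be new here is that the base point is an ordinary cocycle, so that the ordinary relations suffice.

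Sections 4 and 5 reprove Theorems 4.1 and 5.1 of \cite{Ab}; they are not needed for the main theorem. We do not treat the separate result \cite[Theorem 6.1]{Ab} on the relative homology of commutative algebras.

Throughout, $\kk$ is a commutative ring, and no finiteness, positivity or augmentation is assumed. As in \cite{Ab}, \emph{homotopy (co)BV} means that the axioms hold up to chain homotopy. We write $\simeq$ for chain homotopic maps and $\sim$ for cochains that differ by a coboundary. Signs are discussed in the appendix.

\section{Open Frobenius algebras and Hochschild cochains}

The ground ring in this section is any commutative DG $\kk$-algebra $R$. Differentials have degree $+1$ and $\tau$ is the graded flip. By the appendix, a multilinear identity that is stated for all $R$ need only be checked on arguments of degree zero. We use this freely.

\begin{definition}
A \emph{symmetric open Frobenius algebra} of degree $m$ is a unital DG algebra $A$ with a coassociative coproduct $\delta(a)=\sum a'\otimes a''$ which is a degree $m$ map of DG bimodules, and for which $e=\delta(1)=\sum e'\otimes e''$ satisfies $\tau e=(-1)^me$. It is \emph{closed} if $\delta$ is dual to the product under a non-degenerate invariant symmetric inner product.
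\end{definition}

For $a$ of degree zero, the bimodule condition and its flip read
\begin{equation}\label{frob}
\delta(a)=\sum ae'\otimes e''=\sum e'\otimes e''a,\qquad \sum e'a\otimes e''=\sum e'\otimes ae''.
\end{equation}

\begin{definition}
A \emph{BV-algebra} is a graded commutative associative algebra, not necessarily unital, with an operator $\Delta$ of degree $-1$ such that $\Delta^2=0$ and the bracket
\begin{equation}\label{bracket}
[x,y]=(-1)^{|x|}\Delta(xy)-(-1)^{|x|}\Delta(x)y-x\Delta(y)
\end{equation}
is a graded derivation in $y$. In degree zero, this Leibniz rule is the 7-term relation
\begin{equation}\label{seven}
\Delta(xyz)+\Delta(x)yz+x\Delta(y)z+xy\Delta(z)=\Delta(xy)z+x\Delta(yz)+y\Delta(xz).
\end{equation}
A \emph{coBV-algebra} is defined by the transposed axioms.
\end{definition}

\subsubsection*{The dual bimodule}
Let $L$ be the free $R$-module on one cycle of degree $m$, and let $\lambda:L\to R$ be the isomorphism of degree $-m$ sending this cycle to $1$. The shifted dual $M=\Hom(A,L)$ of $A$ has a trace $\tr(x)=x(1)$, and its bimodule structure is determined by
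\[
x(a)=\tr(xa)=(-1)^{|a||x|}\tr(ax).
\]
Define $\phi:M\to A$ by $\phi(x)=(-1)^{m|x|}(\lambda x\otimes1)(e)$.

\begin{proposition}\label{dual}
The map $\phi$ is a degree zero map of DG bimodules, and $\phi(x)y=x\phi(y)$. Hence $xy:=x\phi(y)$ makes $M$ an associative DG algebra, and $\phi$ is multiplicative. For $x,y$ of degree zero,
\begin{equation}\label{pair}
\lambda\tr(xy)=(\lambda x\otimes\lambda y)(\tau e).
\end{equation}
\end{proposition}

\begin{proof}
Since $de=0$, $\phi$ is a chain map. Let $x,y,a$ have degree zero. By symmetry,
\[
\phi(x)=(\lambda x\otimes1)(e)=(-1)^m(1\otimes\lambda x)(e).
\]
Applying $\lambda x\otimes1$ and $1\otimes\lambda x$ to the two expressions for $\delta(a)$ in \eqref{frob} gives $\phi(xa)=\phi(x)a$ and $a\phi(x)=\phi(ax)$. Next,
\[
\lambda\tr(x\phi(y))=(-1)^m(\lambda x\otimes\lambda y)(e)=(1\otimes\lambda y)(\lambda x\otimes1)(e)=\lambda\tr(\phi(x)y).
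\]
This proves \eqref{pair}. Replacing $y$ by $ya$ shows that $x\phi(y)$ and $\phi(x)y$ agree on every $a$.
\end{proof}

\subsubsection*{Hochschild complexes}
Let $T=T(sA)$, where $s$ lowers degrees by one. It is spanned by words $w=[a_1|\cdots|a_n]$, and we write $\sum w_1\otimes w_2$ for the deconcatenation of $w$. The bar differential $d_T$ is the sum of all \emph{moves}
\[
[a]\mapsto-[da],\qquad [a|c]\mapsto(-1)^{|a|-1}[ac]
\]
on one letter or on two adjacent letters. The Hochschild chains are $C=C_*(A,A)=A\otimes T$, with differential
\[
b(a_0[w])=da_0[w]+(-1)^{|a_0|}\bigl(a_0[d_Tw]+a_0a_1[a_2|\cdots|a_n]\bigr)-(-1)^{\nu}a_na_0[a_1|\cdots|a_{n-1}],
\]
where $\nu=(|a_n|-1)\,\bigl|a_0[a_1|\cdots|a_{n-1}]\bigr|$. Connes' operator $B$ sends $a_0[w]$ to $1\otimes(\text{sum of the cyclic rotations of }[a_0|w])$.

The cochains with values in a bimodule $Q$ are $C^*(A,Q)=\Hom(T,Q)$. Juxtaposition of cochains denotes the cup product, which is convolution with respect to deconcatenation. Let $\kappa:T\to A$ send $[a]$ to $a$ and words of other lengths to zero. The Hochschild differential is
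\begin{equation}\label{diff}
\partial f=d\circ f-(-1)^{|f|}f\circ d_T-\kappa f+(-1)^{|f|}f\kappa .
\end{equation}
By Proposition \ref{dual}, $C^*(A,M)$ is a DG algebra.

Chains are normalized, that is, taken modulo words containing the letter $[1]$, and cochains vanish on such words. Cup products, and the braces and traces below, visibly preserve this condition. We take for granted only the classical identities $b^2=B^2=bB+Bb=0$ \cite[\S2.1]{Lo}.

\subsubsection*{The base point as a cocycle}
Let $A_\epsilon=A\oplus\epsilon A$, where $\epsilon$ is a central cycle of degree $1$ with $\epsilon^2=0$, and put $T_\epsilon=T(sA_\epsilon)$. We call $[\ul a]=[\epsilon a]$ a \emph{marked} letter; it has degree $|a|$. The moves on words with one marked letter are
\begin{equation}\label{marked}
[\ul a]\mapsto[\ul{da}],\qquad[\ul a|c]\mapsto(-1)^{|a|}[\ul{ac}],\qquad[c|\ul a]\mapsto-[\ul{ca}].
\end{equation}
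Let $\epsilon$ act by zero on $A$ and $M$. The cochains of $A$ are then the cochains of $A_\epsilon$ that vanish on all words with a marked letter, and \eqref{diff} holds on $T_\epsilon$ with $\kappa[\ul a]=0$. Define $\rho\in C^*(A_\epsilon,A)$ by
\[
\rho[\ul a]=a,\qquad\rho=0\text{ on all other words.}
\]
By \eqref{diff} and \eqref{marked}, $\rho$ is a cocycle of degree zero.

\subsubsection*{Braces}
Let $I:T_\epsilon\to T$ be induced by $\epsilon\mapsto0$, and let $*$ be the convolution of maps $T_\epsilon\to T$ with respect to deconcatenation and concatenation. For a cochain $f$ of $A$ and $u_1,\dots,u_k\in C^*(A_\epsilon,A)$ put
\[
f\{u_1,\dots,u_k\}=f\circ U,\qquad U=I*su_1*I*\cdots*su_k*I .
\]
Thus $U$ feeds $k$ disjoint, possibly empty, subwords to $u_1,\dots,u_k$ and copies the other letters. An $M$-valued cochain placed inside braces stands for its image under $\phi$.

\begin{proposition}\label{braces}
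Let $f\in C^*(A,M)$ and $u,v\in C^*(A_\epsilon,A)$ be cocycles of degree zero, and let $g$ be a degree zero cochain of $A$ with values in $A$ or $M$. Then
\begin{align}
(fg)\{u\}&=f\{u\}\,g+f\,g\{u\},\label{G0}\\
\partial(f\{u\})&=uf-fu,\label{G1}\\
\partial(f\{u,v\})&=u\,f\{v\}-f\{uv\}+f\{u\}\,v.\label{G2}
\end{align}
\end{proposition}

\begin{proof}
Identity \eqref{G0} says that the letter produced by $u$ is fed either to $f$ or to $g$.

For the other two, let $k\in\{1,2\}$ and let the $u_i$ be cocycles of degree zero, so that $U$ has degree $-k$. The first letter of an output of $U$ is either copied or produced by $u_1$, and similarly for the last letter. Hence
\begin{align*}
(\kappa f)\circ U&=\kappa\,(f\circ U)+u_1\,f\{u_2,\dots,u_k\},\\
(f\kappa)\circ U&=(-1)^k(f\circ U)\,\kappa-(-1)^kf\{u_1,\dots,u_{k-1}\}\,u_k,
\end{align*}
where $f\{\,\}=f$. Subtracting $(\partial f)\circ U=0$ from $\partial(f\circ U)$ therefore gives
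\[
\partial(f\circ U)=u_1\,f\{u_2,\dots,u_k\}+f\circ[d_T,U]+(-1)^kf\{u_1,\dots,u_{k-1}\}\,u_k,
\]
with $[d_T,U]=d_T\circ U-(-1)^kU\circ d_T$. This commutator has three kinds of terms.
\begin{enumerate}
\item Moves on copied letters only. They occur in both composites and cancel.
\item Moves inside the subword fed to $u_i$, on the letter $su_i$, or on that letter and a copied neighbour. Up to the common sign $(-1)^{i-1}$, they replace $su_i$ by
\[
s(u_i\circ d_T-d\circ u_i+\kappa u_i-u_i\kappa)=-s(\partial u_i)=0 .
\]
\item For $k=2$, the move on adjacent letters $su_1,su_2$. Since $su_1$ is odd, it gives $-I*s(u_1u_2)*I$.\qedhere
\end{enumerate}
\end{proof}

\subsubsection*{The trace}
Let $N(a_0[w])\in T_\epsilon$ be the sum of the cyclic rotations of $[\ul{a_0}|w]$. For $F\in C^*(A_\epsilon,M)$ put
\[
\Tr F=\tr\circ F\circ N\in\Hom(C,L).
\]

\begin{proposition}\label{trace}
\begin{enumerate}
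\item $\Tr$ is a chain map, and $\Tr(uF)=(-1)^{|u||F|}\Tr(Fu)$ for every $A$-valued cochain $u$.
\item The map $f\mapsto\tilde f=\Tr(\rho f)$ is an isomorphism of complexes $C^*(A,M)\cong\Hom(C,L)$.
\item Let $\Delta$ be the transpose of $B$, that is, $\widetilde{\Delta f}=-(-1)^{|f|}\tilde f\circ B$. For $f\in C^*(A,M)$ and $u\in C^*(A,A)$ of degree zero,
\begin{equation}\label{connes}
\Tr(f\{\rho u\})=-\widetilde{u\,\Delta f}.\qquad\text{In particular}\quad\Tr(f\{\rho\})=-\widetilde{\Delta f}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $[\ul{a_0}|w]$ on a circle. Deconcatenating $N(a_0[w])$ gives the sum of all ways to cut the circle into an ordered pair of arcs, one of which may be empty. This sum is invariant under $\tau$, so $\Tr$ kills graded commutators. In particular it kills the last two terms of \eqref{diff}. By \eqref{marked}, $b$ is the sum of all moves on the circular word. Hence $d_TN=Nb$, both sides being the sum over a move and a place to open the circle that is not between two letters being multiplied.

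(2) The map is a chain map because $\partial\rho=0$. Only the rotation starting with $\ul{a_0}$ contributes, so
\[
\tilde f(a_0[w])=(-1)^{|f||a_0|}\tr(a_0f(w))=(-1)^{|a_0||w|}f(w)(a_0).
\]
This is the tensor-hom adjunction.

(3) Put $\iota(a_0[w])=\sum a_0u(w_1)[w_2]$. By the formula in (2), $\widetilde{ug}=\tilde g\circ\iota$ for all $g$. The operator $I*s(\rho u)*I$ sends the rotation $[w_3|\ul{a_0}|w_1|w_2]$ to $(-1)^{|w_3|}[w_3|a_0u(w_1)|w_2]$, summed over the cut between $w_1$ and $w_2$. The factor $(-1)^{|w_3|}$ turns the rotation sign of the marked word into that of $[a_0u(w_1)|w_2|w_3]$. Thus
\[
\Tr(f\{\rho u\})=\tilde f\circ B\circ\iota=-\widetilde{\Delta f}\circ\iota=-\widetilde{u\,\Delta f}.\qedhere
\]
\end{proof}

\section{coBV structure on Hochschild homology}

The coproduct of \cite{Ab} is the degree $m$ map
\[
\theta(a_0[w])=\sum(-1)^{|a_0'|(|a_0''|+|w_1|)}\,a_0''[w_1]\otimes a_0'[w_2].
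\]
Let $W$ be the shift of $C$ on which it has degree zero. That is, $\sigma:C\to W$ is an isomorphism of degree $-m$, and the coproduct of $W$ is $\Theta=(\sigma\otimes\sigma)\theta\sigma^{-1}$. Put $\Theta_3=(\Theta\otimes1)\Theta$ and $B_3=B\otimes1\otimes1+1\otimes B\otimes1+1\otimes1\otimes B$.

\begin{theorem}[Abbaspour]\label{main}
Let $A$ be a symmetric open Frobenius $\kk$-algebra of degree $m$.
\begin{enumerate}
\item $(W,\Theta,B)$ is a homotopy coBV-algebra, naturally in $A$. That is, $\Theta$ is a coassociative chain map, $\tau\Theta\simeq\Theta$, and
\begin{equation}\label{coseven}
\Theta_3B+B_3\Theta_3\simeq(\Theta B\otimes1)\Theta+(1\otimes\Theta B)\Theta+(\tau\otimes1)(1\otimes\Theta B)\Theta.
\end{equation}
\item The shifted cohomology $HH^*(A,A^\vee)$ is a BV-algebra under the transposes of $\Theta$ and $B$. The shifted homology $HH_*(A,A)$ is a coBV-algebra whenever the K\"unneth isomorphisms needed to state this hold, for instance over a field.
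\item If $A$ is closed, the inner product identifies the product in (2) with the cup product of $HH^*(A,A)$, and the bracket \eqref{bracket} with the Gerstenhaber bracket.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that $HH^*(A,M)$ is a BV-algebra over every ground ring $R$. Let $f,g,h\in C^*(A,M)$ be cocycles of degree zero.

\subsubsection*{Commutativity and Leibniz identity}
By \eqref{G1}, $fg\sim gf$, so $HH^*(A,M)$ is graded commutative. The Gerstenhaber bracket $f\{g\}-(-1)^{(|f|-1)(|g|-1)}g\{f\}$ is here $[f,g]_G=f\{g\}+g\{f\}$. By \eqref{G2} and \eqref{G0},
\begin{align*}
[f,gh]_G&\sim f\{g\}\,h+g\,f\{h\}+g\{f\}\,h+g\,h\{f\}\\
&=[f,g]_G\,h+g\,[f,h]_G .
\end{align*}

\subsubsection*{Compatibility of $B$ and the bracket}
Let $v\in C^*(A,A)$ be a cocycle of degree zero. Take $u=\rho$ in \eqref{G2} and apply $\Tr$. By Proposition \ref{trace},
\begin{equation}\label{key}
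\partial\Tr(f\{\rho,v\})=\widetilde{f\{v\}}+\widetilde{v\,\Delta f}+\Tr(f\{\rho\}\,v).
\end{equation}
By \eqref{connes}, \eqref{G0} and the trace property,
\[
\widetilde{\Delta(fg)}=-\Tr\bigl((fg)\{\rho\}\bigr)=-\Tr(f\{\rho\}\,g)-\Tr(g\{\rho\}\,f).
\]
Adding \eqref{key} for the pairs $(f,\phi g)$ and $(g,\phi f)$ gives
\begin{equation}\label{BV}
\Delta(fg)-g\,\Delta f-f\,\Delta g\sim[f,g]_G .
\end{equation}
So the bracket \eqref{bracket} on $HH^*(A,M)$ is the Gerstenhaber bracket, and it satisfies the Leibniz rule. Since $\Delta^2=0$, $HH^*(A,M)$ is a BV-algebra.

\subsubsection*{The cup product is the transpose of $\Theta$}
The formula $\bar f=(-1)^{m|f|}\lambda\tilde f\sigma^{-1}$ identifies the complex $C^*(A,M)$ with $\Hom(W,R)$, and $\Delta$ with the transpose of $B$. We claim that for all cochains
\begin{equation}\label{conv}
\overline{fg}=(\bar f\otimes\bar g)\circ\Theta .
\end{equation}
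Let $f$, $g$, $a_0$ and the letters of $w$ have degree zero. Put $x=a_0f(w_1)$ and $y=g(w_2)$, so that $x(e'')=\tilde f(e''a_0[w_1])$ and $y(e')=\tilde g(e'[w_2])$. By \eqref{pair} and $\delta(a_0)=\sum e'\otimes e''a_0$,
\[
\lambda\widetilde{fg}(a_0[w])=\sum\lambda\tr(xy)=\sum(\lambda x\otimes\lambda y)(\tau e)=(\lambda\tilde f\otimes\lambda\tilde g)\,\theta(a_0[w]).
\]
This is \eqref{conv}. Taking $R=\kk$ proves the first assertion of (2).

\subsubsection*{Passage to chains}
Now let $A$ be defined over $\kk$. Take $R=(\kk\oplus W)^{\otimes3}$, where $\kk\oplus W$ is the square-zero extension. Applied to $R\otimes A$, the previous steps say that the convolution product on $\Hom_\kk(W,R)$ is an associative chain map, and that its cohomology is a BV-algebra.

The inclusions $f_1,f_2,f_3:W\to R$ into the three factors are cocycles of degree zero. Their products take values in the direct summands $W^{\otimes2}$ and $W^{\otimes3}$ of the complex $R$, and
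\[
f_1f_2=\Theta,\quad f_2f_1=\tau\Theta,\quad(f_1f_2)f_3=(\Theta\otimes1)\Theta,\quad f_1(f_2f_3)=(1\otimes\Theta)\Theta .
\]
Therefore $\Theta$ is a coassociative chain map and $\tau\Theta\simeq\Theta$. The relation \eqref{seven} for $(f_1,f_2,f_3)$ is, term by term, the negative of \eqref{coseven}. All the homotopies are universal formulas in the product and $e$, hence natural. This proves (1), and the second assertion of (2) follows.

\subsubsection*{The closed case}
The inner product gives a bimodule isomorphism $A\to M$, $a\mapsto ta$, where $\lambda t=\pm\langle1,-\rangle$ is the counit, with the sign chosen so that $\phi(t)=1$. Then $\phi(ta)=a$, so $\phi$ is the inverse isomorphism. Since $\phi(fg)=\phi(f)\phi(g)$ and $\phi(f\{g\})=(\phi f)\{\phi g\}$, part (3) follows from \eqref{conv} and \eqref{BV}.
\end{proof}

\section{BV structure on Hochschild homology}

Define $\gamma:C\to A$ by $\gamma(a[\,])=\sum(-1)^{|a'||a''|}a''a'$, and by zero on chains of positive length. For $|a|=0$ we have $\gamma(a[\,])=(-1)^m\sum e'ae''$. By \eqref{frob}, this element is central, and it vanishes when $a$ is a commutator. So $\gamma$ is a degree $m$ chain map to the graded centre $Z$ of $A$, and it is $Z$-linear. The centre acts on $C$ through $a_0$, and the product of \cite{Ab} is
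\[
x\bullet y=\gamma(x)\,y .
\]

\begin{theorem}[Abbaspour]\label{product}
The product $\bullet$ and the operator $B$ make $C[m]$ a homotopy BV-algebra, and $HH_*(A,A)[m]$ a BV-algebra. Each of the seven terms of \eqref{seven} is null-homotopic.
\end{theorem}

\begin{proof}
The properties of $\gamma$ show that $\bullet$ is an associative chain map.

\subsubsection*{Commutativity}
We use the homotopy of \cite{Ab}. For $x=a[v]$ and $y=c[w]$, with $v=[a_1|\cdots|a_p]$ and $w=[c_1|\cdots|c_q]$, put
\[
K(x\otimes y)=\sum(-1)^{|e'|+(|e''|+1)|x|}\,e'a[v|e''c|w].
\]
It is compatible with the internal differentials, so we may ignore these. Let $a$, $c$ and all the letters have degree zero, so that $|a_i|=|c_j|=1$. The graded form of \eqref{frob} gives
\[
\sum e'\otimes a_pe''=-\sum e'a_p\otimes e'',\qquad\sum(-1)^{|e'|}e'\otimes e''c_q=(-1)^{m-1}\sum(-1)^{|e'|}c_qe'\otimes e''.
\]
Consider the terms of $bK(x\otimes y)$ that multiply two neighbours in the list $e'a,a_1,\dots,a_p,e''c$. If $p\ge1$ they add up to $(-1)^{m-1}K(bx\otimes y)$, the first identity above accounting for the last term. If $p=0$ there is one such term, namely $\sum e'ae''c[w]=(-1)^mx\bullet y$.

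The remaining terms multiply two neighbours in $e''c,c_1,\dots,c_q,e'a$. If $q\ge1$ they add up to $(-1)^{m-1}K(x\otimes by)$, by the second identity. If $q=0$ the only term is $-\sum(-1)^{|e'||e''|}e''ce'a[v]=-y\bullet x$. Hence
\[
bK+(-1)^mK(b\otimes1+1\otimes b)=(-1)^m\bullet-\bullet\circ\tau,
\]
which is commutativity on $C[m]$.

\subsubsection*{The 7-term relation}
As $\gamma B=0$, we have $Bx\bullet y=0$. By commutativity, every term of \eqref{seven} except $B(x\bullet y\bullet z)$ is null-homotopic.

Set the differential of $A$ to zero for a moment. Regard $u,v\in Z$, of degree zero, as cocycles supported on the empty word. Then $(fu)\{\rho\}=f\{\rho\}u$, so \eqref{key} reads $\Delta(uf)-u\Delta f\sim f\{u\}$. Substituting this into \eqref{G2} gives
\[
\Delta(uvf)+uv\,\Delta f\sim u\,\Delta(vf)+v\,\Delta(uf).
\]
For the universal cocycle $f=f_1$ this says that
\[
B(uvz)+uv\,Bz\simeq u\,B(vz)+v\,B(uz).
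\]
The homotopy is a multilinear expression in $u,v,z$ built from products, units and permutations. It is therefore compatible with the internal differentials, and remains a homotopy on $Z\otimes Z\otimes C$ when these are restored. With $u=\gamma(x)$ and $v=\gamma(y)$, it expresses $B(x\bullet y\bullet z)$ through three terms already known to be null-homotopic.
\end{proof}

\section{Frobenius compatibility}

No further homotopy is needed to relate the two structures.

\begin{theorem}[Abbaspour]
The coproduct $\theta$ is a map of left $\bullet$-modules, and of right $\bullet$-modules up to homotopy:
\[
\theta\circ\bullet=(-1)^m(\bullet\otimes1)(1\otimes\theta)\simeq(-1)^m(1\otimes\bullet)(\theta\otimes1).
\]
\end{theorem}

\begin{proof}
For $u\in Z$ of degree zero, $\delta(ua)=\sum a'\otimes ua''$, so $\theta(uy)=(u\otimes1)\theta(y)$. Taking $u=\gamma(x)$ with $|x|=-m$ gives the equality. Composing it with $\tau$ on both sides yields
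\[
\tau\theta\circ\bullet\tau=(-1)^m(1\otimes\bullet\tau)(\tau\theta\otimes1).
\]
Now use $\tau\theta\simeq(-1)^m\theta$ and $\bullet\tau\simeq(-1)^m\bullet$, from Theorems \ref{main} and \ref{product}.
\end{proof}

\appendix
\section{Signs}

\begin{enumerate}
\item \textbf{Koszul rule.} Permutations, including rotations of words, carry the Koszul sign, and $(f\otimes g)(x\otimes y)=(-1)^{|g||x|}f(x)\otimes g(y)$. The differential of $\Hom$ is $f\mapsto d\circ f-(-1)^{|f|}f\circ d$. We transpose $B$ by the same rule as $b$; the opposite convention only changes the sign of the bracket.

\item \textbf{Shifts.} We put $C[k]^n=C^{n-k}$, and transport $b$ and $B$ to $C[k]$ with the sign $(-1)^k$. Thus $\bullet$ has degree zero on $C[m]$, and $\theta$ has degree zero on $W=C[-m]$. Both shifts are written $[m]$ in the theorems of \cite{Ab}.

\item \textbf{Reduction to degree zero} \cite{DM}. Let $\Phi(x_1,\dots,x_n)$ be $R$-multilinear in the graded sense and compatible with extension of scalars. Given homogeneous $x_i$, adjoin to $R$ graded commuting cycles $\xi_i$ with $\xi_i^2=0$ and $|\xi_i|=-|x_i|$. The elements $\xi_ix_i$ have degree zero, they are cocycles if the $x_i$ are, and
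\[
\Phi(\xi_1x_1,\dots,\xi_nx_n)=\pm\,\xi_1\cdots\xi_n\,\Phi(x_1,\dots,x_n).
\]
The extended ring is free over $R$ on the square-free monomials in the $\xi_i$, which are cycles. So if $\Phi$ is zero, or a coboundary, on degree zero arguments for every $R$, the same holds in all degrees. Any other prescribed degrees serve equally well.
\end{enumerate}

\begin{thebibliography}{Me2}

\bibitem[Ab]{Ab} H.~Abbaspour, \emph{On the Hochschild homology of open Frobenius algebras}, arXiv:1309.3384.

\bibitem[AL]{AL} M.~Armenta and S.~Leblanc, \emph{Batalin-Vilkovisky structure on Hochschild cohomology with coefficients in the dual algebra}, arXiv:1810.13023.

\bibitem[CG]{CG} X.~Chen and W.~L.~Gan, \emph{Batalin-Vilkovisky coalgebra of string topology}, arXiv:0804.4748.

\bibitem[CS]{CS} M.~Chas and D.~Sullivan, \emph{String topology}, arXiv:math/9911159.

\bibitem[DM]{DM} P.~Deligne and J.~W.~Morgan, \emph{Notes on supersymmetry (following Joseph Bernstein)}, Quantum fields and strings: a course for mathematicians, vol.~1, Amer. Math. Soc., 1999, pp.~41--97.

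\bibitem[Ge]{Ge} M.~Gerstenhaber, \emph{The cohomology structure of an associative ring}, Ann. of Math. (2) \textbf{78} (1963), 267--288.

\bibitem[GV]{GV} M.~Gerstenhaber and A.~A.~Voronov, \emph{Homotopy $G$-algebras and moduli space operad}, Internat. Math. Res. Notices (1995), no.~3, 141--153.

\bibitem[Lo]{Lo} J.-L.~Loday, \emph{Cyclic homology}, 2nd ed., Grundlehren Math. Wiss., vol.~301, Springer, 1998.

\bibitem[Me1]{Me1} L.~Menichi, \emph{Batalin-Vilkovisky algebras and cyclic cohomology of Hopf algebras}, $K$-Theory \textbf{32} (2004), 231--251.

\bibitem[Me2]{Me2} L.~Menichi, \emph{Batalin-Vilkovisky algebra structures on Hochschild cohomology}, Bull. Soc. Math. France \textbf{137} (2009), 277--295.

\bibitem[Qu]{Qu} D.~Quillen, \emph{Algebra cochains and cyclic cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{68} (1988), 139--174.

\bibitem[Ri]{Ri} G.~S.~Rinehart, \emph{Differential forms on general commutative algebras}, Trans. Amer. Math. Soc. \textbf{108} (1963), 195--222.

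\bibitem[Tr]{Tr} T.~Tradler, \emph{The Batalin-Vilkovisky algebra on Hochschild cohomology induced by infinity inner products}, Ann. Inst. Fourier (Grenoble) \textbf{58} (2008), 2351--2379.

\bibitem[Wa]{Wa} B.~C.~Ward, \emph{Cyclic $A_\infty$ structures and Deligne's conjecture}, arXiv:1108.4976.

\bibitem[WW]{WW} N.~Wahl and C.~Westerland, \emph{Hochschild homology of structured algebras}, arXiv:1110.0651.

\bibitem[Yu]{Yu} H.~Yuan, \emph{Cyclic brace relation and BV structure on open-closed Hochschild cohomology}, arXiv:2511.04095.

\end{thebibliography}

\end{document}
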